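\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
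\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Corr}{Corr}\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\CAlg}{CAlg}\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Six operations and base change for higher Artin stacks by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08 (primary), 14A20, 14F20, 18N60 (secondary)}

\begin{abstract}
We give a short proof of the theorem of Liu and Zheng that \'etale sheaves on
higher Artin stacks admit the six operations, with a homotopy coherent
K\"unneth formula and base change theorem. The hypotheses are the same as
theirs, and we also obtain the trace map, Poincar\'e duality and descent.

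The main point is that the derived $\infty$-category of a scheme is a
localization of an explicit $\infty$-category of formal direct images, on which
$f_!$ is composition with $f$ and base change is a tautology. We prove this by
taking the closure of a graph. The argument replaces both the gluing of
multisimplicial nerves and the universal property of the $(\infty,2)$-category
of correspondences. Two Kan extensions, applied alternately, then carry the
result from schemes to stacks.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

For schemes, the functor $f_!$ of \'etale cohomology was constructed by Deligne
\cite[Expos\'e XVII]{SGA4} by means of compactifications. Laszlo and Olsson
\cite{LO} defined it for constructible complexes on Artin stacks over suitable
bases, with base change for cohomology sheaves. Liu and Zheng \cite{LZ} removed
these restrictions and treated higher stacks as well. Their construction is by
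descent, so it requires Deligne's functor together with all of its higher
coherences. Producing those coherences is the hard part of the subject. The
known methods rely on simplicial combinatorics \cite{LZ} or on the theory of
$(\infty,2)$-categories \cite{GR,CLL}.

In this article we obtain the coherences from a localization of
$\infty$-categories, and deduce the main theorem of \cite{LZ}. The inputs are
the classical theorems of \'etale cohomology of schemes and general facts on
$\infty$-categories, all stated in Chapter~\ref{s:prelim}. We use no result of
\cite{LZ}, and no gluing or extension theorem from the later literature on
six-functor formalisms.

\subsection{Results}

A \emph{ringed diagram} $\lambda=(\Xi,\Lambda)$ is a small partially ordered
set $\Xi$ with a presheaf of commutative rings $\Lambda$. A morphism
$(\Xi',\Lambda')\to(\Xi,\Lambda)$ is an order-preserving map
$\Gamma\colon\Xi'\to\Xi$ with a homomorphism $\Gamma^*\Lambda\to\Lambda'$. Fix
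a nonempty set $\Box$ of primes. We treat three situations at once. Each
consists of an $\infty$-category $\cC$ of stacks, a class $E$ of morphisms, and
a category $\cL$ of ringed diagrams:
\begin{center}
\begin{tabular}{clll}
 & $\cC$ & $E$ & $\cL$\\ \hline
(A) & higher Artin stacks over $\mathbb Z[\Box^{-1}]$
    & locally of finite type & $\Box$-torsion\\
(B) & higher Deligne--Mumford stacks & locally of finite type & torsion\\
(C) & higher Deligne--Mumford stacks & locally quasi-finite & arbitrary
\end{tabular}
\end{center}
The stacks need not be quasi-compact, quasi-separated or Noetherian.

Let $\cC_0\subseteq\cC$ consist of the quasi-compact separated schemes. For
$T\in\cC_0$, let $\cD(T,\lambda)$ be the unbounded derived $\infty$-category of
$\Lambda$-modules in the topos $\Fun(\Xi^\op,T_{\text{\'et}})$. For $X\in\cC$,
put
\begin{equation}\label{eq:D}
\cD(X,\lambda)=\varprojlim_{T\to X,\ T\in\cC_0}\cD(T,\lambda).
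\end{equation}
These $\infty$-categories come with pullbacks and tensor products. Let
$\Corr(\cC,E)$ be the $\infty$-category of correspondences
$X\xleftarrow{g}Z\xrightarrow{f}Y$ with $f\in E$. It is symmetric monoidal
under the product of stacks.

\begin{theorem}[Enhanced six operations]\label{th:main}
In each of the three situations, pullback and tensor product extend to a lax
symmetric monoidal functor
\[
\cD(-,\lambda)\colon\Corr(\cC,E)\to\PrL,\qquad
(X\xleftarrow{g}Z\xrightarrow{f}Y)\mapsto f_!g^*,
\]
which depends functorially on $\lambda\in\cL^\op$. On $\cC_0$, the functors
$f_!$ and their composition, base change and K\"unneth isomorphisms are
Deligne's.
\end{theorem}

The operations $f_*$, $f^!$ and $\mathcal Hom$ are the right adjoints of $f^*$,
$f_!$ and $\otimes$.

\begin{corollary}[K\"unneth Formula]\label{co:kunneth}
For $1\le i\le m$, let $f_i\colon Y_i\to X_i$ be in $E$ and let
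$p_i\colon X\to X_i$ be any morphism. Put $Y=X\times_{\prod X_i}\prod Y_i$,
with projections $f\colon Y\to X$ and $q_i\colon Y\to Y_i$. There is an
equivalence, natural in $A_i\in\cD(Y_i,\lambda)$,
\[
f_!(q_1^*A_1\otimes\dots\otimes q_m^*A_m)\simeq
p_1^*f_{1!}A_1\otimes\dots\otimes p_m^*f_{m!}A_m .
\]
\end{corollary}

The case $m=1$ is Base Change. The case $m=2$, with $p_1$, $p_2$ and $f_2$
identities, is the Projection Formula.

In situation (A), we call a morphism \emph{$d$-flat} if it is flat and locally
of finite presentation, with fibers of dimension $\le d$. A \emph{chart of
dimension $d$} is a smooth morphism of pure relative dimension $d$, and
$\tw d=(d)[2d]$ is the Tate twist combined with a shift. In situations (B) and
(C) we allow only $d=0$. There, $0$-flat means flat, locally quasi-finite and
locally of finite presentation, and a chart is an \'etale morphism.

\begin{theorem}[Trace map and Poincar\'e duality]\label{th:trace}
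For every $d$-flat morphism $f\colon Y\to X$, the object $f_!\one\tw d$ lies in
$\cD^{\le0}(X,\lambda)$, and there is a map
$\Tr_f\colon f_!\one\tw d\to\one$. These maps extend Deligne's traces and are
compatible with base change, composition and change of coefficients. If $f$ is
a chart of dimension $d$, then $\Tr_f$ induces an equivalence
$f^*\tw d\simeq f^!$.
\end{theorem}

\begin{theorem}[Descent]\label{th:descent}
Let $y\colon Y_0\to Y$ be smooth and surjective, with \v Cech nerve
$y_\bullet\colon Y_\bullet\to Y$, and let $f\colon Y\to X$ be a morphism.
\begin{enumerate}
\item $\cD(Y,\lambda)$ is the limit of the $\cD(Y_n,\lambda)$ under
$*$-pullback. For $K\in\cD^{\ge0}(Y,\lambda)$ there is a convergent spectral
sequence $\mathrm H^q((fy_p)_*y_p^*K)\Rightarrow\mathrm H^{p+q}f_*K$.
\item If $y\in E$, then $\cD(Y,\lambda)$ is also the limit under $!$-pullback.
For $f\in E$ and $K\in\cD^{\le0}(Y,\lambda)$ there is a convergent spectral
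sequence $\mathrm H^q((fy_{-p})_!y_{-p}^!K)\Rightarrow\mathrm H^{p+q}f_!K$.
\end{enumerate}
\end{theorem}

\subsection{Why a localization?}

Suppose that, instead of computing the direct image of $A\in\cD(Y)$ along
$Y\to X$, we simply keep the pair $(Y,A)$. Such pairs are pushed forward by
composition and pulled back by fiber product. Base change then holds, with all
its coherences, because fiber products are associative.

The actual direct image obeys two rules: it does not change when $A$ is
extended by zero along an open immersion, or pushed forward along a proper
morphism. We organize the pairs into an $\infty$-category $\cM(X)$ in which
each instance of these rules is a morphism. The classical base change theorem
says that pullback preserves this class of morphisms. This is a property, so no
coherences have to be supplied, and the localizations of the $\cM(X)$ inherit
the whole formalism. What remains is a statement about one scheme at a time:
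the localization of $\cM(X)$ is $\cD(X)$. This is Theorem~\ref{th:loc}.

\subsection{Earlier work}

Theorems~\ref{th:main}, \ref{th:trace} and \ref{th:descent} are due to Liu and
Zheng \cite[\S\S6.1--6.2]{LZ}. Their proof for schemes rests on multisimplicial
descent, Cartesian gluing and partial adjoints. Mann \cite[Appendix A.5]{Man}
put the result in an abstract form, still relying on that machinery; see also
\cite{HM,Sch}. Gaitsgory and Rozenblyum \cite{GR} take an approach through
$(\infty,2)$-categories.

The closest work, and the simplest earlier proof of the step for schemes that
we know, is that of Cnossen, Lenz and Linskens \cite{CLL}. They construct an
$(\infty,2)$-category of iterated spans and reduce its universal property to a
description of free biadjointable functors. They obtain that description from
parametrized category theory, an induction on truncatedness, and a localization
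argument based on the weak contractibility of categories of factorizations.
Spans with one proper leg and one open leg form their mapping categories and
underlie their free functors, and the shape of our $\cM(X)$ is taken from
there. Our observation is that no universal property of $\cM$ is needed. It
suffices to exhibit $\cD(X)$ as a localization of $\cM(X)$, and this requires
none of the tools just listed. Of the more recent articles, \cite{CKN} starts
from a given formalism, and \cite{Chu} defines $f_!$ by duality but appeals to
\cite{CLL} for the extension to correspondences.

Three other ideas are borrowed. The treatment of a single class of adjoints is
Barwick's unfurling \cite{Bar,HHLN}. Comparing compactifications through the
closure of a graph is classical \cite[Expos\'e XVII, \S3.2]{SGA4}. Finally,
Chapter~\ref{s:stacks} is a condensed form of known arguments: the induction
and the gluing of traces follow the plan of \cite{LZ}, and the use of Kan
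extensions between categories of correspondences comes from \cite{GR,Man,HM}
(compare also \cite{Kh}).

The gluing theorems of \cite{LZ,CLL} apply to abstract $\infty$-categories, and
\cite{CLL} also proves uniqueness. We prove only the gluing statement for
schemes that Theorem~\ref{th:main} requires. We do not revisit the complements
in \cite{LZ} on the lisse-\'etale topos, constructibility, adic coefficients,
perversity and hyperdescent.

\subsection{Structure of the article}

Chapter~\ref{s:prelim} lists the inputs. Chapter~\ref{s:schemes} contains the
localization argument and proves Theorem~\ref{th:main} on $\cC_0$.
Chapter~\ref{s:stacks} passes to stacks and completes the proofs.

\subsection{Conventions and notation}

\begin{itemize}
\item Rings, schemes and sheaves are small with respect to a fixed universe.
The $\infty$-categories $\Cat$ of $\infty$-categories and $\cS$ of spaces are
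formed in a larger one. We write $\PrL$ for the $\infty$-category of
presentable $\infty$-categories and left adjoints, with Lurie's tensor product.
\item A functor is \emph{cofinal} (resp.\ \emph{initial}) if restriction along
it preserves colimits (resp.\ limits). Right adjoints are cofinal and left
adjoints are initial.
\item For a class $F$ of morphisms, $F_{/X}$ is the full subcategory of the
slice over $X$ spanned by the morphisms in $F$.
\item A \emph{covering} is a small jointly surjective family of charts
$u_i\colon U_i\to Y$. Its \emph{\v Cech nerve} is the diagram of fiber products
$u_\sigma\colon U_\sigma\to Y$, indexed by nonempty finite sequences $\sigma$
of indices. It is cofinal in the sieve generated by the family. Every stack in
$\cC$ has a covering by affine schemes.
\item We usually omit $\lambda$, and we write $\one$ for the unit object.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

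In \S\ref{ss:corr} we recall what we need about correspondences. In
\S\ref{ss:pull} we discuss pullback and tensor product on stacks. In
\S\ref{ss:classical} we state the classical theorems on schemes.

\subsection{Correspondences}\label{ss:corr}

Let $\cA$ be an $\infty$-category with two wide subcategories, whose morphisms
are called \emph{backward} and \emph{forward}. Suppose that the base change of
a morphism of either kind along one of the other kind exists and retains its
kind. Then there is an $\infty$-category $\Span(\cA)$ with the same objects,
whose morphisms are diagrams $a\leftarrow b\to c$ with backward left leg and
forward right leg, composed by pullback. The construction is functorial for
functors preserving the two classes and these pullbacks; see \cite{Bar} or
\cite[\S2]{HHLN}. If all morphisms are backward and $F$ is the class of forward
morphisms, we write $\Corr(\cA,F)$. It contains $\cA^\op$.

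\begin{lemma}[Barwick's unfurling]\label{le:unfurl}
Let $N\colon\cA^\op\to\Cat$ be a functor. Suppose that $f^*=N(f)$ has a left
adjoint $f_\sharp$ for each $f\in F$, and that the base change maps
$f'_\sharp g'^*\to g^*f_\sharp$ are equivalences. Then $N$ extends to
$\Corr(\cA,F)$, carrying $X\xleftarrow{g}Z\xrightarrow{f}Y$ to $f_\sharp g^*$.
\end{lemma}

\begin{proof}
We recall the argument from \cite[\S3]{HHLN}. In the Cartesian fibration
$\int N\to\cA$, declare Cartesian morphisms backward and morphisms over $F$
forward. The morphisms from $A$ to $B$ in $\Span(\int N)$ over a given
correspondence form the space $\Map(g^*A,f^*B)\simeq\Map(f_\sharp g^*A,B)$.
Hence $\Span(\int N)\to\Corr(\cA,F)$ is a locally coCartesian fibration. It is
coCartesian by the base change hypothesis. Over $\cA^\op$ it is the fibration
dual to $\int N$, which is classified by $N$.
\end{proof}

Tensor products are encoded by tuples, as in \cite{LZ,Man}. Assume that $\cA$
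has finite limits. Let $\cA_\otimes$ be the opposite of the operad
$(\cA^\op)^\amalg$ of \cite[\S2.4.3]{HA}. Its objects are finite tuples of
objects of $\cA$. A morphism $(T_k)\to(X_i)$ is a partially defined map
$i\mapsto\alpha(i)$ of index sets, together with morphisms
$T_{\alpha(i)}\to X_i$. We say that it lies in $F$ if $\alpha$ is a bijection
and all its entries lie in $F$. The base change to $(T_k)$ of a morphism
$(Y_i)\to(X_i)$ in $F$ has entries $T_k\times_{\prod X_i}\prod Y_i$, the
products being taken over $\alpha(i)=k$.

A morphism in $\Corr(\cA_\otimes,F)$ from $(X_i)$ to a single object $Y$, with
$\alpha$ everywhere defined, is a correspondence from $\prod X_i$ to $Y$. Thus
$\Corr(\cA_\otimes,F)$ is the operad of the symmetric monoidal structure on
$\Corr(\cA,F)$ given by products in $\cA$. By \cite[Proposition 2.4.1.7]{HA},
a lax symmetric monoidal functor $\Corr(\cA,F)\to\Cat$ amounts to a functor
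$\Corr(\cA_\otimes,F)\to\Cat$ which carries each tuple to the product of the
values at its entries. This last condition involves only the restriction to
$\cA_\otimes^\op$.

\begin{lemma}[Monoidal Kan extension]\label{le:monoidal}
Let $i\colon\cA\to\cB$ be symmetric monoidal and let $G\colon\cA\to\PrL$ be lax
symmetric monoidal. If the pointwise left Kan extension $G'$ of $G$ along $i$
exists, then it has a lax symmetric monoidal structure for which $G\to G'i$ is
a monoidal transformation. This is functorial in $G$.
\end{lemma}

\begin{proof}
This is the operadic left Kan extension of \cite[\S3.1.3]{HA}. Its value at $b$
is a colimit over tuples $(a_k)$ equipped with a map $\bigotimes i(a_k)\to b$.
Tuples of length one form a reflective subcategory, so this is the colimit
defining $G'(b)$. It is an operadic colimit \cite[Proposition 3.1.1.16]{HA},
because tensoring with an object of $\PrL$ has a right adjoint.
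\end{proof}

\subsection{Pullback and tensor product}\label{ss:pull}

We filter $\cC$ by iterated diagonals. A morphism has \emph{level $0$} if its
base change to any scheme in $\cC_0$ has source in $\cC_0$. It has \emph{level
$n+1$} if its diagonal has level $n$. Let $\cC_n\subseteq\cC$ consist of the
stacks whose morphism to the final object has level $n$; for $n=0$ this is
consistent with our notation. Let $E_n\subseteq E$ consist of the morphisms of
level $n$.

\begin{lemma}\label{le:level}
Morphisms of level $n$ are stable under composition, base change and diagonals.
Every morphism from an object of $\cC_n$ to an object of $\cC_{n+1}$ has level
$n$. The $\cC_n$ are stable under finite limits, and they form an increasing
sequence with union $\cC$.
\end{lemma}

\begin{proof}
For $n=0$ the first assertion is clear, the diagonals being closed immersions.
It follows for all $n$ by induction, since $\Delta_{gf}$ is $\Delta_f$ followed
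by a base change of $\Delta_g$. In particular, level $n$ implies level $n+1$. A
morphism $Y\to X$ factors as $Y\to Y\times X\to X$, which is a base change of
$\Delta_X$ followed by a base change of the structure morphism of $Y$. This
gives the second assertion, and with it the stability under finite limits.
Finally, a higher Artin stack is truncated, so one of its iterated diagonals is
an equivalence.
\end{proof}

Derived $\infty$-categories of ringed topoi are symmetric monoidal, functorial
under pullback, and satisfy descent in the topos. Indeed, they are the
categories of modules in hypercomplete sheaves of spectra
\cite[\S2.1.2]{SAG}. So $\cD\colon\cC_0^\op\times\cL^\op\to\CAlg(\Cat)$ is an
\'etale sheaf in the first variable, and its right Kan extension \eqref{eq:D}
carries colimits of \'etale sheaves to limits. Smooth surjections have sections
\'etale locally. Therefore:
\begin{equation}\label{eq:star}
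\text{$\cD$ satisfies $*$-descent for jointly surjective families of smooth
morphisms.}
\end{equation}

An affine covering of a stack in $\cC_{n+1}$ has its \v Cech nerve in $\cC_n$.
By induction, each $\cD(X)$ is presentable and stable, and pullback, extension
of scalars and $A\otimes-$ preserve small colimits. Pullbacks of schemes are
t-exact, so $\cD(X)$ has a t-structure defined termwise in \eqref{eq:D}. Its
heart contains $\one$, and its cohomology functors commute with filtered
colimits.

By \cite[Theorem 2.4.3.18]{HA} we may view $\cD$ as a functor
$(\cC_\otimes\times\cL)^\op\to\Cat$. It carries $(X_i)$ to $\prod\cD(X_i)$, and
a morphism $(\alpha,(g_i))$ to the functor
$(A_i)\mapsto(\bigotimes_{\alpha(i)=k}g_i^*A_i)_k$.

\begin{definition}
Let $(\cC',E')$ be one of the pairs $(\cC_n,E)$, $(\cC_{n+1},E_n)$, $(\cC,E)$.
A \emph{formalism} on $(\cC',E')$ is an extension of $\cD$ from
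$(\cC'_\otimes\times\cL)^\op$ to $\Corr(\cC'_\otimes,E')\times\cL^\op$, such
that the functors $f_!$ attached to forward morphisms preserve small colimits.
\end{definition}

Equivalently, a formalism is an extension of $\cD$ to a lax symmetric monoidal
functor $\Corr(\cC',E')\to\PrL$, functorial in $\lambda$. Every formalism
satisfies the K\"unneth Formula for morphisms in $E'$. In fact, the two sides
in Corollary~\ref{co:kunneth} come from two factorizations of the single
correspondence $(Y_i)\leftarrow Y\to X$.

\begin{remark}
In \cite{LZ} the coefficients may vary from one entry of a tuple to another.
The operad used there is the fiber product of $\Corr(\cC_\otimes,E)$ and
$(\cL^\op)^\amalg$ over finite pointed sets. The two formulations are therefore
equivalent, again by \cite[Theorem 2.4.3.18]{HA}.
\end{remark}

\subsection{Classical results for schemes}\label{ss:classical}

In this section all schemes lie in $\cC_0$. Let $I$ be the class of open
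immersions. Let $P$ be the class of proper morphisms in situations (A) and (B),
and of finite morphisms in situation (C). The following statements concern
ordinary derived categories only.

\begin{enumerate}
\item[(F1)] Every $f\in E$ factors as $qj$ with $j\in I$ and $q\in P$. This is
Nagata's theorem \cite[Theorem 4.1]{Con}, or Zariski's main theorem.

\item[(F2)] For $j\in I$, the functor $j^*$ has a fully faithful left adjoint
$j_\sharp$, whose image consists of the complexes vanishing on the complement.
For $p\in P$, the functor $p_*$ preserves direct sums. Both $j_\sharp$ and
$p_*$ satisfy base change and the projection formula. See \cite[Expos\'es XII
and XVII]{SGA4}, and \cite[\'Etale Cohomology, Applications of proper base
change]{SP} for unbounded complexes. For open immersions and finite morphisms
all this is visible on stalks.

\item[(F3)] Put $f_!=q_*j_\sharp$. If $f$ is $d$-flat, then
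$f_!\one\tw d\in\cD^{\le0}$, and there is a trace $f_!\one\tw d\to\one$
compatible with base change, composition and change of coefficients. If $f$ is
a chart of dimension $d$, then the induced map $f_!f^*\tw d\to\mathrm{id}$ is
the counit of an adjunction. See \cite[Expos\'e XVIII, 2.9 and 3.2.5]{SGA4} for
(A), and \cite[Expos\'e XVII, 6.2.3 and 6.2.11]{SGA4} for (B) and (C).
\end{enumerate}

\begin{remark}
It suffices to know these facts for a single ring $\Lambda$. The functors
$f^*$, $\otimes$, $j_\sharp$ and $p_*$ are computed separately at each
$\xi\in\Xi$. The same holds for $f^!$, because $f_!$ commutes with the left
adjoint of evaluation at $\xi$, by the projection formula.

It also suffices to know the adjunction in (F3) for complexes bounded below. By
the Gabriel--Popescu theorem, a natural transformation between
colimit-preserving functors on $\cD(Y,\Lambda)$ can be prescribed on the
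additive category of finite sums of the generators $\Lambda[V]$, with $V\to Y$
\'etale. So the unit extends from these objects to all complexes. The two
triangle composites are invertible on generators, hence everywhere.
\end{remark}

\section{Enhanced operations for schemes}\label{s:schemes}

In this chapter we construct a formalism on $(\cC_0,E)$. In \S\ref{ss:formal}
we define formal direct images and state the localization theorem. Its
geometric content is isolated in \S\ref{ss:graph}, and the proof is given in
\S\ref{ss:proof}.

\subsection{Formal direct images}\label{ss:formal}

Put $\cT=(\cC_0)_\otimes\times\cL$, which is an ordinary category. We say that
a morphism of $\cT$ lies in $E$, $P$ or $I$ if its first component does and its
second component is an isomorphism. Geometric constructions with such
morphisms are carried out entry by entry, so we speak of the objects of $\cT$
as if they were schemes. Our task is to extend $\cD\colon\cT^\op\to\Cat$ to
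$\Corr(\cT,E)=\Corr((\cC_0)_\otimes,E)\times\cL^\op$.

\begin{lemma}\label{le:input}
Let $j\colon W\to Z$ be in $I$ and let $p\colon Z'\to Z$ be in $P$.
\begin{enumerate}
\item The adjoints $j_\sharp$ and $p_*$ commute with base change along every
morphism of $\cT$.
\item If $j'$ is the base change of $j$ along $p$, then $p_*$ carries the image
of $j'_\sharp$ into that of $j_\sharp$.
\item If $p$ is an isomorphism over $W$, then the unit
$j_\sharp A\to p_*p^*j_\sharp A$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), factor $j$ or $p$ into morphisms with only one nontrivial entry. For
these, the assertion combines base change and the projection formula; the
latter also accounts for extension of scalars. Part (2) follows from base
change to $Z\smallsetminus W$. In (3), both objects lie in the image of
$j_\sharp$ by (1) and (2), and the map is an equivalence over $W$ by (1).
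\end{proof}

\begin{construction}\label{cs:M}
Let $\int\cD\to\cT$ be the Cartesian fibration classified by $\cD$. Let
$\mathrm{Ar}_E$ be the full subcategory of the arrow category of $\cT$ spanned
by $E$. Pull $\int\cD$ back along the source functor $\mathrm{Ar}_E\to\cT$, and
then compose with the target functor. The result is a composite of two
Cartesian fibrations, so it is classified by a functor
$\cN\colon\cT^\op\to\Cat$. An object of $\cN(X)$ is a pair $(Y,A)$ with
$Y\in E_{/X}$ and $A\in\cD(Y)$. A morphism $(Y',A')\to(Y,A)$ is an $X$-morphism
$h\colon Y'\to Y$ with a map $A'\to h^*A$. Pullback along $X'\to X$ is
\[
(Y,A)\mapsto(Y\times_XX',\mathrm{pr}_1^*A).
\]
For $f\in E$, pullback along $f$ has the left adjoint ``compose the structure
morphism with $f$''. These left adjoints satisfy base change, by the pasting
law for fiber products. By Lemma~\ref{le:unfurl}, $\cN$ extends to
$\Corr(\cT,E)$.

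Call a morphism of $\cN(X)$ \emph{forward} if $h\in I$, and \emph{backward} if
$h\in P$ and $A'\to h^*A$ is an equivalence. The pullback of a forward morphism
$(W,B)\to(Y,A)$ along a backward morphism $(Y',p^*A)\to(Y,A)$ is
$(W\times_YY',\mathrm{pr}_1^*B)$, and its two projections are again backward
and forward. Both classes, and these pullbacks, are preserved by base change in
$X$ and by composition with $f$. We thus obtain a functor
\[
\cM\colon\Corr(\cT,E)\to\Cat,\qquad\cM(X)=\Span(\cN(X)).
\]
The functors $\iota\colon\cD(X)\to\cM(X)$, $A\mapsto(X,A)$, are natural in
$X\in\cT^\op$, since they come from the inclusion of the identity arrows in
$\mathrm{Ar}_E$.
\end{construction}

Explicitly, a morphism $(Y,A)\to(Y',A')$ of $\cM(X)$ consists of
\[
Y\xleftarrow{\ p\ }W\xrightarrow{\ j\ }Y'\quad\text{over $X$, with $p\in P$ and
$j\in I$,}\qquad\text{and a map}\quad p^*A\to j^*A'.
\]

\begin{definition}
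Let $\Sigma$ be the class of morphisms of $\cM(X)$ equivalent to one of the
following.
\begin{itemize}
\item \emph{Type $I$:} the morphism $(W,A)\to(Y,j_\sharp A)$ given by
$W=W\xrightarrow{j}Y$ and the unit $A\to j^*j_\sharp A$.
\item \emph{Type $P$:} the morphism $(Y,p_*A)\to(W,A)$ given by
$Y\xleftarrow{p}W=W$ and the counit $p^*p_*A\to A$.
\end{itemize}
\end{definition}

Each type is stable under composition. Both types are preserved by composition
with $f\in E$, trivially, and by pullback, thanks to Lemma~\ref{le:input}(1).
Localization is functorial in marked $\infty$-categories, so
\begin{equation}\label{eq:loc}
X\mapsto\cM(X)[\Sigma^{-1}]
\end{equation}
is a functor on $\Corr(\cT,E)$.

\begin{theorem}[Localization]\label{th:loc}
For every $X\in\cT$, the functor $\cD(X)\to\cM(X)[\Sigma^{-1}]$ induced by
$\iota$ is an equivalence.
\end{theorem}

\subsection{Closures of graphs}\label{ss:graph}

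Fix $X\in\cT$ and $Y\in E_{/X}$. Let $\cK(Y)$ be the category of diagrams
\[
z=(Y\xleftarrow{p}W\xrightarrow{j}Z)
\]
over $X$, with $p\in P$, $j\in I$ and $Z\in P_{/X}$. A morphism $z'\to z$ is an
$X$-morphism $h\colon Z'\to Z$ such that $h^{-1}(W)=W'$ and $ph=p'$ on $W'$.
Any such $h$ lies in $P$. We call $h$ a \emph{modification} if $W'\to W$ is an
isomorphism. A \emph{compactification} of $Y$ is an object of the form
$c=(Y=Y\to\overline Y)$. Compactifications exist by (F1).

\begin{lemma}\label{le:graph}
Let $H\colon\cK(Y)^\op\to\cS$ be a functor which inverts modifications. For
every compactification $c$, the projection $\varprojlim H\to H(c)$ is an
equivalence.
\end{lemma}

\begin{proof}
The schematic closure of $Y$ in $\overline Y$ is a modification of $c$, so we
may assume that $Y$ is schematically dense in $\overline Y$. Let
$\cK_c\subseteq\cK(Y)$ be the full subcategory of those $z$ for which $W$ is
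schematically dense in $Z$ and $p$ extends to an $X$-morphism
$\bar p\colon Z\to\overline Y$. The extension is unique, by separatedness. The
dense open immersion $W\to\bar p^{-1}(Y)$ is proper, because $W$ is proper over
$Y$, and hence it is an isomorphism. Thus $c$ is a final object of $\cK_c$.

For any $z\in\cK(Y)$, let $Z^c$ be the schematic closure of the graph
$(j,p)\colon W\to Z\times_X\overline Y$. The graph is quasi-compact and is
closed in $W\times_X\overline Y$, so $Z^c\to Z$ is an isomorphism over $W$. We
obtain an object $z^c\in\cK_c$ and a modification $z^c\to z$. If
$h\colon z'\to z$ is a morphism with $z'\in\cK_c$, then
$(h,\bar p')\colon Z'\to Z\times_X\overline Y$ factors through $Z^c$ by
density, and this is the only lift of $h$ to $z^c$. Therefore $z\mapsto z^c$ is
right adjoint to the inclusion of $\cK_c$, and its opposite is initial.

Since $H$ inverts the counits $z^c\to z$, we conclude that
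\[
\varprojlim_{z\in\cK(Y)^\op}H(z)\simeq\varprojlim_{z\in\cK(Y)^\op}H(z^c)
\simeq\varprojlim_{\cK_c^\op}H\simeq H(c).\qedhere
\]
\end{proof}

\subsection{Proof of the localization theorem}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{th:loc}]
Write $\cM=\cM(X)$. Let $\kappa\colon\cM_0\to\cM$ be the inclusion of the
following subcategory, which is not full. Its objects are the $(Z,B)$ with
$q\colon Z\to X$ in $P$, and its morphisms are those for which $j$ is an
isomorphism. Let $\Fun^\Sigma(\cM,\cS)$ denote the $\infty$-category of
functors inverting $\Sigma$, and $\Fun^P(\cM_0,\cS)$ that of functors inverting
the morphisms of type $P$. We show that both restrictions
\[
\Fun^\Sigma(\cM,\cS)\to\Fun^P(\cM_0,\cS)\to\Fun(\cD(X),\cS)
\]
are equivalences.

\smallskip
\emph{Step 1: the second restriction.} We have
\[
\Map_{\cM_0}((X,A),(Z,B))=\Map(q^*A,B)=\Map(A,q_*B).
\]
So $\cD(X)\to\cM_0$ is fully faithful, with right adjoint $(Z,B)\mapsto q_*B$.
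The counit is of type $P$, and the right adjoint inverts all morphisms of type
$P$. Hence the second restriction is an equivalence.

\smallskip
\emph{Step 2: a Kan extension.} Let $G\in\Fun^P(\cM_0,\cS)$, and let
$F=\kappa_*G$ be its right Kan extension. We claim that for every
compactification $\bar\jmath\colon Y\to\overline Y$ the composite
\begin{equation}\label{eq:kan}
F(Y,A)\to F(\overline Y,\bar\jmath_\sharp A)\to
G(\overline Y,\bar\jmath_\sharp A)
\end{equation}
is an equivalence. The space $F(Y,A)$ is the limit of $G$ over
$\cQ=\cM_0\times_\cM\cM_{(Y,A)/}$. An object of $\cQ$ is a triple $(z,B,\phi)$
with $z\in\cK(Y)$, $B\in\cD(Z)$ and $\phi\colon j_\sharp p^*A\to B$. There is a
projection $\cQ\to\cK(Y)^\op$.

Put $s(z)=(z,j_\sharp p^*A,\mathrm{id})$. A morphism $s(z)\to(z',B',\phi')$
over $h\colon z'\to z$ is a factorization of $\phi'$ through the base change
map $j'_\sharp p'^*A\to h^*j_\sharp p^*A$. That map is an equivalence, so the
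space of factorizations is contractible. Thus $s$ defines a left adjoint of the
projection. In particular it is initial, and
\[
F(Y,A)\simeq\varprojlim_{z\in\cK(Y)^\op}G(Z,j_\sharp p^*A).
\]
With $B=j_\sharp p^*A$, the transition morphism attached to $h$ is the
composite
\[
(Z,B)\to(Z,h_*h^*B)\to(Z',h^*B).
\]
The second arrow is of type $P$. If $h$ is a modification, then the first arrow
is an equivalence by Lemma~\ref{le:input}(3). The claim now follows from
Lemma~\ref{le:graph}.

\smallskip
\emph{Step 3: $F$ inverts $\Sigma$.} Taking $Y=\overline Y$ in \eqref{eq:kan},
we see that the counit $\kappa^*\kappa_*G\to G$ is an equivalence. So the first
arrow of \eqref{eq:kan} is always an equivalence. A compactification of $Y$
also compactifies each quasi-compact open subscheme of $Y$. By
two-out-of-three, $F$ inverts all morphisms of type $I$.

Now let $p\colon W\to Y$ be in $P$ and let $A\in\cD(W)$. Choose a
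compactification $j\colon Y\to\overline Y$. Compactify $W$ and pass to the
closure of the graph of $p$. As in Lemma~\ref{le:graph}, this gives a
compactification $j'\colon W\to\overline W$ and an extension
$\bar p\colon\overline W\to\overline Y$ with $\bar p^{-1}(Y)=W$. The equivalence
$p_*A\simeq j^*\bar p_*j'_\sharp A$ yields a square in $\cM$:
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
(Y,p_*A)\ar[r]\ar[d] & (W,A)\ar[d]\\
(\overline Y,\bar p_*j'_\sharp A)\ar[r] & (\overline W,j'_\sharp A).}}
\end{equation}
It commutes, because both composites are given by
$Y\leftarrow W\to\overline W$ and the counit $p^*p_*A\to A$. The rows are of
type $P$. The columns are of type $I$; for the left column this is
Lemma~\ref{le:input}(2). The functor $F$ inverts the columns, and it inverts the
bottom row since that lies in $\cM_0$. So it inverts the top row.

\smallskip
\emph{Step 4: conclusion.} By Step 3, the adjunction $\kappa^*\dashv\kappa_*$
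restricts to one between $\Fun^\Sigma(\cM,\cS)$ and $\Fun^P(\cM_0,\cS)$, with
invertible counit. By a triangle identity, the unit is invertible at the
objects of $\cM_0$. Every object of $\cM$ admits a morphism of type $I$ to such
an object, so the unit is invertible everywhere.

We have shown that $\cD(X)\to\cM[\Sigma^{-1}]$ induces an equivalence on
$\Fun(-,\cS)$. By the Yoneda lemma it is fully faithful. It is essentially
surjective, because a factorization $qj$ of $Y\to X$ gives a zigzag in
$\Sigma$:
\begin{equation}\label{eq:zigzag}
(Y,A)\longrightarrow(\overline Y,j_\sharp A)\longleftarrow(X,q_*j_\sharp A).
\end{equation}
This proves the theorem.
\end{proof}

\begin{corollary}\label{co:schemes}
There is a formalism on $(\cC_0,E)$ in which the functors $f_!$ and their
composition, base change and K\"unneth isomorphisms are Deligne's.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:loc}, the functor \eqref{eq:loc} extends $\cD$. For
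$f\colon Y\to X$, the object $f_!A$ is by construction the pair $(Y,A)$. The
zigzag \eqref{eq:zigzag} is natural in $A$, so $f_!\simeq q_*j_\sharp$. This
functor preserves colimits by (F2).

Pullback along a morphism of $\cT$ carries \eqref{eq:zigzag} to the
corresponding zigzag for the base change of $f$, by way of the base change maps
for $j_\sharp$ and $q_*$. This is the classical definition of the base change
and K\"unneth isomorphisms. Deligne's isomorphisms for composition and for
change of compactification are built from the transitivity of $j_\sharp$ and of
$p_*$, and from the exchange isomorphisms
$j_\sharp p_*\simeq\bar p_*j'_\sharp$. After passing to closures, the squares
involved are Cartesian. These isomorphisms correspond to commutative triangles
of type $I$ or $P$ and to the squares \eqref{eq:square}, so they agree with
ours.
\end{proof}

\section{Enhanced operations for higher stacks}\label{s:stacks}

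In this chapter we extend the formalism along the inclusions
\[
(\cC_n,E)\subseteq(\cC_{n+1},E_n)\subseteq(\cC_{n+1},E).
\]
In \S\ref{ss:traces} we state the induction hypothesis and show that it implies
descent for $!$-pullback. We treat the first inclusion by a right Kan extension
in \S\ref{ss:objects}, and the second by a left Kan extension in
\S\ref{ss:morphisms}. The proofs of the main results are assembled in
\S\ref{ss:summary}.

\subsection{Traces and homological descent}\label{ss:traces}

The twist $\tw d$ is the tensor product with an invertible object pulled back
from the final stack. In any formalism it therefore commutes with $f^*$, $f_!$
and $f^!$. Given $a\colon f_!\one\tw d\to\one$ and
$b\colon g_!\one\tw e\to\one$, we put
\[
a\cdot b=a\circ f_!(b)\tw d\colon(fg)_!\one\tw{d+e}\to\one .
\]
This product is associative.

\begin{definition}
A formalism on $(\cC',E')$ \emph{has traces} if maps
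$\Tr_f\colon f_!\one\tw d\to\one$ are given for all $d$ and all $d$-flat
$f\in E'$, such that:
\begin{enumerate}
\item[(T1)] $f_!\one\tw d\in\cD^{\le0}$;
\item[(T2)] the traces are compatible with base change and change of
coefficients, and $\Tr_{fg}=\Tr_f\cdot\Tr_g$;
\item[(T3)] if $f$ is a chart of dimension $d$, then the map
$t_f\colon f^*A\tw d\to f^!A$ adjoint to
$f_!f^*A\tw d\simeq f_!\one\tw d\otimes A\to A$ is an equivalence.
\end{enumerate}
\end{definition}

By (T1), the space $\Map(f_!\one\tw d,\one)$ is discrete, so traces involve no
higher coherence. The formalism of Corollary~\ref{co:schemes} has traces, by
(F3).

\begin{proposition}[Homological descent]\label{pr:descent}
Consider a formalism with traces on $(\cC',E')$. Let $Y\in\cC'$, and let
$\cU\subseteq E'_{/Y}$ be a sieve containing a covering
$(u_i\colon U_i\to Y)$. Then $\cD(Y)$ is the limit of the $\cD(U)$, $U\in\cU$,
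under $!$-pullback, and it is their colimit in $\PrL$ under $!$-pushforward.
\end{proposition}

\begin{proof}
We begin with two consequences of (T3). First, by \eqref{eq:star}, the
$!$-pullbacks along a covering in $E'$ are jointly conservative. Second, let
$u\in E'$ be a chart of dimension $e$ and let $g\in E'$ have the same target,
with base changes $u'$ and $g'$. Then the exchange map
\begin{equation}\label{eq:exchange}
g'_!u'^!A\to u^!g_!A
\end{equation}
is an equivalence. Indeed, $t_{u'}$ and $t_u$ identify it with the base change
equivalence $g'_!u'^*A\tw e\simeq u^*g_!A\tw e$. To see this, use
$\Tr_{u'}=g^*\Tr_u$: both resulting maps $g'_!u'^*A\tw e\to u^!g_!A$ are
adjoint to the K\"unneth equivalence
$u_!g'_!u'^*A\tw e\simeq u_!\one\tw e\otimes g_!A$ followed by
$\Tr_u\otimes\mathrm{id}$.

Assume first that $\cU$ is generated by the $u_i$. The \v Cech nerve is then a
small cofinal diagram in $\cU$, so the two assertions are equivalent
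\cite[\S5.5.3]{HTT}. The functor $\cD(Y)\to\varprojlim_U\cD(U)$ is
conservative. It has the left adjoint
\[
(K_U)\mapsto L=\varinjlim_{(g\colon U\to Y)\in\cU}g_!K_U,
\]
and it remains to show that the unit $K_U\to g^!L$ is an equivalence for each
$U$.

The functor $\cU\to E'_{/U_i}$, $U\mapsto U\times_YU_i$, is a right adjoint,
hence cofinal. Since $U_i$ is final in $E'_{/U_i}$, we get
$K_{U_i}\simeq\varinjlim_Ug'_!K_{U\times_YU_i}$. Under this equivalence, the
unit at $U_i$ is the colimit
\[
\varinjlim_Ug'_!u_i'^!K_U\to\varinjlim_Uu_i^!g_!K_U\simeq u_i^!L
\]
of the maps \eqref{eq:exchange}; here $u_i^!$ preserves colimits by (T3). So
the unit is an equivalence at $U_i$, and hence at $U\times_YU_i$ for every $U$.
These stacks form a covering of $U$, so the unit is an equivalence at $U$.

In general, let $\cU_0\subseteq\cU$ be the sieve generated by the $u_i$. For
$V\in\cU$, the sieve $(\cU_0)_{/V}$ is generated by the covering
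$(V\times_YU_i)$ of $V$. By the case just treated, both diagrams on $\cU$ are
Kan extensions of their restrictions to $\cU_0$. They therefore have the same
limit and colimit as these restrictions.
\end{proof}

\subsection{Adding objects}\label{ss:objects}

\begin{proposition}\label{pr:objects}
A formalism with traces on $(\cC_n,E)$ extends to one on $(\cC_{n+1},E_n)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:level}, every morphism of $\cC_n$ has level $n$, and a
morphism of level $n$ with target in $\cC_n$ has source in $\cC_n$. Hence
\[
\Corr((\cC_n)_\otimes,E)\to\Corr((\cC_{n+1})_\otimes,E_n)
\]
is fully faithful. Take the right Kan extension along this functor, with values
in $\Fun(\cL^\op,\Cat)$. Its value at a tuple $X=(X_i)$ is the limit of
$\cD(T)$ over correspondences $X\leftarrow Z\to T$, where $T$ and hence $Z$
have entries in $\cC_n$. The correspondences $X\leftarrow Z=Z$ form a
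coreflective subcategory, the coreflector being the functor that forgets $T$.
So the limit may be taken over the opposite of $((\cC_n)_\otimes)_{/X}$.

In this slice, $\prod_i(\cC_n)_{/X_i}$ is reflective. The reflector sends
$(Z_k)$ to $(Z_{\alpha(i)})_i$, with the empty scheme in the entries where
$\alpha$ is undefined. Each factor $(\cC_n)_{/X_i}$ has an initial object, so
the limit is
\[
\prod_i\ \varprojlim_{T\in(\cC_n)_{/X_i}^\op}\cD(T)\simeq\prod_i\cD(X_i),
\]
by \eqref{eq:D} and transitivity of Kan extensions. Thus the new functor
extends $\cD$.

Let $f\colon Y\to X$ be in $E_n$. For $T\in(\cC_n)_{/X}$, write
$f_T\colon Y_T\to T$ for its base change. The functor $T\mapsto Y_T$ to
$(\cC_n)_{/Y}$ is a right adjoint, so $\cD(Y)=\varprojlim_T\cD(Y_T)$. By
functoriality on correspondences, $f_!$ is the limit of the functors $f_{T!}$.
In particular it preserves colimits, and (T1) holds. If $f$ is $d$-flat, then
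\[
\Map(f_!\one\tw d,\one)=\varprojlim_T\Map(f_{T!}\one\tw d,\one)
\]
is a limit of sets, and the compatible family $(\Tr_{f_T})$ defines $\Tr_f$.
The identities in (T2) hold because they hold after pullback to each $T$. If
$f$ is a chart, then the map $\Map(B,f^*A\tw d)\to\Map(f_!B,A)$ induced by
$\Tr_f$ is the limit of the corresponding maps for the $f_T$. These are
equivalences, which proves (T3).
\end{proof}

\subsection{Adding morphisms}\label{ss:morphisms}

\begin{proposition}\label{pr:morphisms}
A formalism with traces on $(\cC_{n+1},E_n)$ extends to one on
$(\cC_{n+1},E)$.
\end{proposition}

\begin{proof}
All stacks in this proof lie in $\cC_{n+1}$. By Lemma~\ref{le:level}, every
morphism of $E$ with source in $\cC_n$ lies in $E_n$. This applies in
particular when the source is affine.

\smallskip
\emph{Step 1: the formalism.} We apply Lemma~\ref{le:monoidal} to
$\Corr(\cC_{n+1},E_n)\to\Corr(\cC_{n+1},E)$. We must show that the colimit of
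$\cD(T)$ over the correspondences $T\leftarrow Y\to X$ exists in $\PrL$, and
that the canonical functor from $\cD(X)$ to it is an equivalence.

The correspondences $Y=Y\to X$ form a reflective, hence cofinal, subcategory
$\cI$, the reflector being the functor that forgets $T$. The objects of $\cI$
are those of $E_{/X}$, and its morphisms are the $X$-morphisms lying in $E_n$.
It contains $\cI_0=(E_n)_{/X}$ as a full subcategory. For $Y\in\cI$, the
$\infty$-category $(\cI_0)_{/Y}$ is the sieve in $(E_n)_{/Y}$ of those $U$ for
which $U\to X$ lies in $E_n$. This sieve contains every affine covering of $Y$.
By Proposition~\ref{pr:descent}, the diagram on $\cI$ is a left Kan extension
of its restriction to $\cI_0$. Since $X$ is final in $\cI_0$, the colimit is
$\cD(X)$.

\smallskip
\emph{Step 2: construction of the traces.} Let $f\colon Y\to X$ be $d$-flat,
and let $(u_i)$ be a covering of $Y$ in $E_n$. Write $e_\sigma$ for the
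dimension of the chart $u_\sigma$. Proposition~\ref{pr:descent} gives
$\one\simeq\varinjlim u_{\sigma!}u_\sigma^!\one$. By (T3) we obtain
\[
f_!\one\tw d\simeq\varinjlim_\sigma\,(fu_\sigma)_!\one\tw{d+e_\sigma},
\]
and by (T2) the face maps are induced by traces. If the $U_i$ are affine, then
each $fu_\sigma$ lies in $E_n$ and is $(d+e_\sigma)$-flat. This proves (T1) for
$f$. Consequently $H(f)=\Map(f_!\one\tw d,\one)$ is a set, and for every
covering in $E_n$ we have an equalizer
\begin{equation}\label{eq:equalizer}
H(f)\to\prod_iH(fu_i)\rightrightarrows\prod_{i,k}H(fu_{ik}),
\end{equation}
whose maps are right multiplications by traces.

Fix an affine covering. By (T2) for $E_n$, the family $(\Tr_{fu_i})$ lies in
the equalizer. We define $\Tr_f$ by the equations
$\Tr_f\cdot\Tr_{u_i}=\Tr_{fu_i}$. For $f\in E_n$ this is the given trace.

\smallskip
\emph{Step 3: properties of the traces.} We first show that
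\begin{equation}\label{eq:comp}
\Tr_f\cdot\Tr_g=\Tr_{fg}\qquad\text{if $g\colon Z\to Y$ is $e$-flat and
$g,fg\in E_n$.}
\end{equation}
Let $v_i$ and $g_i$ be the projections from $Z\times_YU_i$ to $Z$ and to $U_i$.
They lie in $E_n$, so
\[
\Tr_f\cdot\Tr_g\cdot\Tr_{v_i}=\Tr_f\cdot\Tr_{u_i}\cdot\Tr_{g_i}
=\Tr_{fu_ig_i}=\Tr_{fg}\cdot\Tr_{v_i}.
\]
Now \eqref{eq:comp} follows from the injectivity in \eqref{eq:equalizer}. In
particular, $\Tr_f$ does not depend on the covering.

For an arbitrary $e$-flat $g$, let $v$ run through an affine covering of $Z$.
Three applications of \eqref{eq:comp} give
\[
\Tr_f\cdot\Tr_g\cdot\Tr_v=\Tr_f\cdot\Tr_{gv}=\Tr_{fgv}=\Tr_{fg}\cdot\Tr_v,
\]
so $\Tr_f\cdot\Tr_g=\Tr_{fg}$. Next, let $f'$ and $u_i'$ be obtained by base
change along $b\colon X'\to X$. Then $u'_i$ and $f'u'_i$ lie in $E_n$, and
\[
(b^*\Tr_f)\cdot\Tr_{u_i'}=b^*\Tr_{fu_i}=\Tr_{f'u_i'}=\Tr_{f'}\cdot\Tr_{u_i'}.
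\]
Hence $b^*\Tr_f=\Tr_{f'}$. The same computation applies to a change of
coefficients. This proves (T2).

Finally, let $f$ be a chart. By (T2) we have
$t_{fu_i}=u_i^!(t_f)\circ t_{u_i}$. The maps $t_{fu_i}$ and $t_{u_i}$ are
equivalences, and the $u_i^!$ are jointly conservative. So $t_f$ is an
equivalence, which is (T3).
\end{proof}

\subsection{Proofs of the main results}\label{ss:summary}

\begin{proof}[Proof of Theorem~\ref{th:main}, Corollary~\ref{co:kunneth} and
Theorem~\ref{th:trace}]
Start from Corollary~\ref{co:schemes} and (F3), and apply
Propositions~\ref{pr:objects} and \ref{pr:morphisms} alternately. This gives
formalisms with traces on the pairs $(\cC_n,E)$, each extending the preceding
one. By Lemma~\ref{le:level}, $\Corr(\cC_\otimes,E)$ is the increasing union of
the subcategories $\Corr((\cC_n)_\otimes,E)$. The sequence therefore defines a
formalism with traces on $(\cC,E)$, which is the content of the two theorems.
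The corollary holds in every formalism, as noted in \S\ref{ss:pull}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:descent}]
The first assertion of (1) is \eqref{eq:star}. For (2), the sieve generated by
$y$ in $E_{/Y}$ contains a covering. In situation (A), decompose $Y_0$
according to relative dimension. In situations (B) and (C), use \'etale local
sections of $y$. The \v Cech nerve of $y$ is cofinal in this sieve, so
Proposition~\ref{pr:descent} applies.

It follows that
\[
f_*K\simeq\varprojlim_n\,(fy_n)_*y_n^*K,\qquad
f_!K\simeq\varinjlim_n\,(fy_n)_!y_n^!K.
\]
We take the spectral sequences of this totalization and this geometric
realization \cite[\S1.2.4]{HA}. The first converges because all terms lie in
$\cD^{\ge0}$. The second converges because the skeletal filtration starts in
degree $0$ and cohomology commutes with filtered colimits.
\end{proof}

\end{document}
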